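\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\def\le {\leqslant}
\def\ge {\geqslant}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Polynomial phases and one-dimensional localization]{Oscillatory integrals with polynomial phase via one-dimensional localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 42B20, 52A40, Secondary 26D05, 60E15}
\keywords{Oscillatory integral, van der Corput lemma, localization, $s$-concave measure, polynomial}

\begin{abstract}
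We give a short proof of E.~Kosov's sharp estimate for the modulus of continuity of polynomial images of $s$-concave measures, and hence of the Carbery--Wright conjecture on oscillatory integrals. Splitting the test function in two reduces the estimate, by bisection, to van der Corput's argument on a segment.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Oscillatory integrals and the Carbery--Wright conjecture}

Let $\mathcal{P}_d(\mathbb{R}^n)$ be the set of real polynomials on $\mathbb{R}^n$ of degree at most $d$. A.~Carbery, M.~Christ, and J.~Wright~\cite{CCW99} showed that the integral of $e^{itf}$ over the unit cube is $O(|t|^{-1/d})$ for each non-constant $f\in\mathcal{P}_d(\mathbb{R}^n)$. After finding the optimal constants in the related sublevel set estimates on convex bodies, Carbery and Wright~\cite[Section~6]{CarWr} conjectured that
\begin{equation}\label{eq-conj}
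\Bigl|\int_{[0,1]^n}e^{itf(x)}\, dx\Bigr|\le C\min\{d,n\}\,|t|^{-1/d}\quad \forall t\ne0,
\end{equation}
with an absolute constant $C$, whenever $f\in\mathcal{P}_d(\mathbb{R}^n)$ has mean $0$ and $L^1$-norm $1$ on the cube. A bound with an unspecified constant $C(d)$ is a consequence of~\cite{Kos18}, and I.~Glazer and D.~Mikulincer~\cite{GM22} obtained the constant $Cd$ under a normalization of the leading coefficients. The conjecture was proved by E.~Kosov~\cite{Kos25}, who derived it from a regularity theorem for the distribution of $f$.

\subsection{Regularity of image measures}

Following \cite{BKZ}, \cite{Kos18}, and~\cite{Kos25}, we measure the regularity of a probability measure $\nu$ on $\mathbb{R}$ by
$$
\sigma(\nu,\varepsilon):=\sup\Bigl\{\int_{\mathbb{R}}\varphi'\, d\nu\colon \varphi\in C_b^\infty(\mathbb{R}),\ \|\varphi\|_\infty\le\varepsilon,\ \|\varphi'\|_\infty\le1\Bigr\}.
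$$
We write $\mu\circ f^{-1}$ for the distribution of $f$ under a probability measure $\mu$, and $\mathbb{D}_\mu f$ for its variance. The purpose of this note is to give a simpler proof of the main result of~\cite{Kos25}, which reads as follows, here with an explicit constant.

\begin{theorem}[see {\cite[Theorem 1.2]{Kos25}}]\label{T-main}
Let $n,d\in\mathbb{N}$, let $\mu$ be the uniform distribution on a convex body in $\mathbb{R}^n$, and let $f\in\mathcal{P}_d(\mathbb{R}^n)$ be non-constant. Then
\begin{equation}\label{eq-main}
\sigma(\mu\circ f^{-1},\varepsilon)\le \frac{240\min\{d,n\}}{(\mathbb{D}_\mu f)^{1/2d}}\,\varepsilon^{1/d}\quad \forall\varepsilon>0.
\end{equation}
Moreover, the density $\varrho_f$ of $\mu\circ f^{-1}$ satisfies the Nikolskii--Besov estimate
\begin{equation}\label{eq-besov}
\int_{\mathbb{R}}|\varrho_f(t+h)-\varrho_f(t)|\, dt\le \frac{480\min\{d,n\}}{(\mathbb{D}_\mu f)^{1/2d}}\,|h|^{1/d}\quad \forall h\in\mathbb{R}.
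\end{equation}
\end{theorem}

We also obtain the more general form \cite[Theorem~4.4]{Kos25}, which covers all $s$-concave measures with $s\ge0$; see Theorem~\ref{T-conc}. The applications to product measures given in~\cite{Kos25} are not revisited here.

\subsection{The method of proof}

The proof in~\cite{Kos25} follows the scheme of~\cite{Kos18}, which was later extended to vector-valued polynomials in~\cite{KZh}. One first proves a bound that depends on the dimension. This uses the Carbery--Wright sublevel set inequality, isotropic position, estimates for isotropic log-concave densities, Krugova's formula for their derivatives, and a Poincar\'e inequality. The Fradelizi--Gu\'edon localization theorem~\cite{FrGue} with three constraints then reduces the general case to dimensions at most three. Several constraints are imposed in order to keep both the mean and the variance of $f$ under control.

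Our argument needs none of these tools. Ordinary localization to a line preserves lower bounds for two integrals. One of them has to be the integral of $\varphi'(f)$, and the other must prevent $f$ from being almost constant on the line. A lower bound for the integral of $(f-b)^2$ does not achieve this. Suppose, however, that $\varphi'$ vanishes on $[b,\infty)$. Then every segment on which $\varphi'(f)$ has a nonzero integral contains a point where $f<b$. On such a segment, $(f-b)_+$ is at most the oscillation of $f$. So the integral of $(f-b)_+^2$ can serve as the second integral. A general $\varphi'$ is the sum of a function of this kind and one vanishing on a left half-line, and the cut can be placed so that each side carries a fixed share of the variance.

This splitting is the new step. The remaining ingredients are known or are variants of known arguments. The bisection method (Lemma~\ref{lem-loc}) is due to Payne and Weinberger~\cite{PW}, Gromov and Milman~\cite{GM87}, and Lov\'asz and Simonovits~\cite{LS}; its use for inequalities between products of integrals comes from~\cite{KLS}. It was combined with the Remez inequality in \cite{CarWr} and~\cite{NSV}, and applied to the isoperimetry of polynomial images in~\cite{AK}. Lemma~\ref{lem-vdC} is the usual proof of van der Corput's lemma; compare \cite{CCW99}, \cite[Lemma~8]{GM22}, and \cite[Section~3]{Kos25}. Proposition~\ref{prop-seg}, which passes from segments to measures, is a signed relative of the geometric Kannan--Lov\'asz--Simonovits lemma of Nazarov, Sodin, and Volberg~\cite{NSV} (see~\cite{Fr09} for the $s$-concave case). Apart from the basic facts about $s$-concave measures in Section~\ref{sec-conc}, everything we use is proved below.

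\section{Preliminaries and notation}

\subsection{Notation}

A segment is a compact interval on a line in $\mathbb{R}^n$. Length on a line is denoted by $\lambda$. We set $\osc_I f:=\max_I f-\min_I f$ and $t_+:=\max\{t,0\}$, and we use the convention $1/0=\infty$. For $\varepsilon>0$, let
$$
\Phi_\varepsilon:=\{\varphi\in C^1(\mathbb{R})\colon \|\varphi\|_\infty\le\varepsilon,\ \|\varphi'\|_\infty\le1\}.
$$

\subsection{Log-concave and $s$-concave measures}\label{sec-conc}

\begin{definition}
Let $s\in(0,1]$. A Borel probability measure $\mu$ on $\mathbb{R}^n$ is $s$-concave if
$$
\mu\bigl(\alpha A+(1-\alpha)B\bigr)^s\ge\alpha\mu(A)^s+(1-\alpha)\mu(B)^s
$$
for $\alpha\in[0,1]$ and compact sets $A,B$ of positive measure. It is $0$-concave, or log-concave, if this inequality holds with $\log\mu$ in place of $\mu^s$.
\end{definition}

It is immediate from the definition that $s$-concave measures are log-concave, and that $s$-concavity is inherited by affine images and by normalized restrictions to compact convex sets of positive measure. We quote two classical facts (see \cite{Bor75} and \cite[Chapter~2]{BGVV}). First, by the Brunn--Minkowski inequality, the uniform distribution on a convex body in $\mathbb{R}^n$ is $1/n$-concave. Second, by Borell's results, a log-concave measure has finite moments of all orders and has a log-concave density with respect to Lebesgue measure on the affine hull of its support.

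\subsection{Localization by bisection}

We need only the first and easier part of the Lov\'asz--Simonovits lemma, which gives no information about the shape of the density on the line beyond $s$-concavity. We reproduce their argument.

\begin{lemma}[see \cite{LS}]\label{lem-loc}
Let $\mu$ be an absolutely continuous $s$-concave measure on $\mathbb{R}^n$, and let $u_1,u_2\in L^1(\mu)$ be continuous functions with positive integrals. Then there is a compactly supported $s$-concave measure $\nu$ on some line $L$, absolutely continuous with respect to $\lambda$, such that $\int u_1\, d\nu>0$ and $\int u_2\, d\nu>0$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ and a closed ball $K_0$ such that
\begin{equation}\label{eq-pos}
\int_{K_m}(u_1-\eta)\, d\mu>0,\quad \int_{K_m}(u_2-\eta)\, d\mu>0
\end{equation}
holds for $m=0$. If $n=1$, the normalized restriction of $\mu$ to $K_0$ will do. For $n\ge2$, enumerate the triples $(i,j,r)$ with $1\le i<j\le n$ and $r\in\mathbb{Q}^2$. Given $K_{m-1}$ and the $m$-th triple, consider the half-spaces
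$$
H_\theta:=\{x\colon (x_i-r_1)\cos\theta+(x_j-r_2)\sin\theta\ge0\}.
$$
The integral of $u_1-\eta$ over $K_{m-1}\cap H_\theta$ is continuous in $\theta$, so for some $\theta$ it equals the integral over $K_{m-1}\cap H_{\theta+\pi}$. Both are then positive. At least one of these two sets also gives $u_2-\eta$ a positive integral; call it $K_m$. We obtain nested compact convex sets satisfying \eqref{eq-pos}.

Their intersection $K_\infty$ lies on a line $L$. Otherwise it would contain a triangle, and its projection to some coordinate plane $(x_i,x_j)$ would have an interior point $r\in\mathbb{Q}^2$. But the step for $(i,j,r)$ placed this projection in a half-plane with $r$ on its boundary.

Let $P$ be the orthogonal projection onto $L$. The continuous functions $u_k\circ P-u_k$, $k=1,2$, vanish on $K_\infty$. By compactness, $u_k\circ P\ge u_k-\eta$ on $K_m$ for some $m$ and both $k$. By \eqref{eq-pos}, we can take for $\nu$ the image under $P$ of the normalized restriction of $\mu$ to $K_m$.
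\end{proof}

\subsection{The Remez inequality}

A non-sharp constant suffices, and for this the standard interpolation proof applies.

\begin{lemma}[see \cite{Rem}]\label{lem-Remez}
Let $I\subset\mathbb{R}$ be a segment, let $E\subset I$ be a compact set with $\lambda(E)>0$, and let $Q\in\mathcal{P}_k(\mathbb{R})$, $k\ge0$. Then
$$
\max_I|Q|\le\bigl(2e\lambda(I)/\lambda(E)\bigr)^k\max_E|Q|.
$$
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k\ge1$, choose points $t_0<\ldots<t_k$ of $E$ that divide $E$ into $k$ parts of equal measure. Then $|t_i-t_j|\ge|i-j|\lambda(E)/k$, and Lagrange's formula gives
$$
\max_I|Q|\le\max_E|Q|\sum_{j=0}^k\frac{\bigl(k\lambda(I)/\lambda(E)\bigr)^k}{j!\,(k-j)!}
=\frac{\bigl(2k\lambda(I)/\lambda(E)\bigr)^k}{k!}\max_E|Q|.
$$
It remains to use $k!\ge(k/e)^k$.
\end{proof}

\section{A van der Corput type estimate on a segment}

In the next lemma, the oscillation is taken over a segment that may be much longer than the segment of integration. The constant does not depend on the degree.

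\begin{lemma}\label{lem-vdC}
Let $d\in\mathbb{N}$, $p\in\mathcal{P}_d(\mathbb{R})$, and $\varphi\in\Phi_\varepsilon$. Then, for all segments $J\subset I\subset\mathbb{R}$,
$$
(\osc_I p)^{1/d}\,\Bigl|\int_J\varphi'(p(t))\, dt\Bigr|\le17\,\varepsilon^{1/d}\lambda(I).
$$
\end{lemma}

\begin{proof}
Let $\Lambda:=|\int_J\varphi'(p)\, dt|$. We may assume that $\Lambda>0$ and that $p$ is not constant. Put
$$
\delta:=8d\varepsilon/\Lambda,\quad E:=\{t\in I\colon|p'(t)|\le\delta\}.
$$
Cutting $J$ at the sign changes of $p'$ and $p''$ gives at most $2d$ pieces, on each of which $p'$ is monotone and does not change sign. Hence $J\setminus E$ is a disjoint union of at most $2d$ intervals on which $v:=1/p'$ is monotone, has constant sign, and satisfies $|v|\le1/\delta$. If $\alpha<\beta$ are the endpoints of one of them, then integration by parts yields
$$
\Bigl|\int_\alpha^\beta\varphi'(p)\, dt\Bigr|=\Bigl|\int_\alpha^\beta(\varphi\circ p)'\,v\, dt\Bigr|
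\le\varepsilon\bigl(|v(\alpha)|+|v(\beta)|+|v(\beta)-v(\alpha)|\bigr)\le\frac{2\varepsilon}{\delta}.
$$
Therefore $\Lambda\le\lambda(E)+4d\varepsilon/\delta=\lambda(E)+\Lambda/2$, that is, $\lambda(E)\ge\Lambda/2$. By Lemma~\ref{lem-Remez} for $Q=p'$ and $k=d-1$,
$$
\osc_I p\le\lambda(I)\max_I|p'|
\le\frac{8d\varepsilon\lambda(I)}{\Lambda}\Bigl(\frac{4e\lambda(I)}{\Lambda}\Bigr)^{d-1}
\le d\varepsilon\Bigl(\frac{4e\lambda(I)}{\Lambda}\Bigr)^{d}.
$$
Since $d^{1/d}\le3/2$ and $6e<17$, the lemma follows.
\end{proof}

\section{Polynomial images of $s$-concave measures}

We first show how a bound on segments passes to $s$-concave measures. Polynomials play no role in this step.

\begin{proposition}\label{prop-seg}
Let $s\in[0,1]$, $q\in\mathbb{N}$, and let $\mu$ be an absolutely continuous $s$-concave measure on $\mathbb{R}^n$. Let $g\in L^1(\mu)$ and $w\in L^q(\mu)$ be continuous, $w\ge0$, and suppose that
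\begin{equation}\label{eq-seg}
\max_I w\cdot\Bigl|\int_J g\, d\lambda\Bigr|\le A\lambda(I)\quad\text{for all segments } J\subset I\subset\mathbb{R}^n.
\end{equation}
Then
\begin{equation}\label{eq-prop}
\|w\|_{L^q(\mu)}\Bigl|\int g\, d\mu\Bigr|\le2A\min\{q,1/s\}.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} Suppose that $n=1$ and that the support of $\mu$ is a segment $[c,c']$. The density $\varrho$ is log-concave, so we can take it to be continuous on $[c,c']$ and zero elsewhere. After a shift, it attains its maximum $M$ at $0$. For $y\in(0,M)$, the set $J_y:=\{\varrho\ge y\}$ is a segment containing $0$. Given $t\in\mathbb{R}$, the smallest segment containing $J_y$ and $t$ has length at most $\lambda(J_y)+|t|$. By Fubini's theorem and \eqref{eq-seg},
\begin{equation}\label{eq-point}
\begin{aligned}
w(t)\Bigl|\int g\, d\mu\Bigr|&\le\int_0^M w(t)\Bigl|\int_{J_y}g\, d\lambda\Bigr|\, dy
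\\
&\le A\int_0^M\bigl(\lambda(J_y)+|t|\bigr)\, dy=A(1+M|t|).
\end{aligned}
\end{equation}

We claim that the $L^q(\mu)$-norm of $M|t|$ is at most $\min\{q,1/s\}$. If $c'>0$, let $S(t):=\mu([t,c'])$ for $t\in[0,c')$. Then $0<S\le1$ and $S'(0)=-M$. The functions $\log S$ and $S^s$ are concave by the definition of $s$-concavity, so they lie below their tangents at $0$. As $S(0)\le1$, this gives
$$
S(t)\le S(0)e^{-Mt},\quad 0<S(t)^s\le S(0)^s(1-sMt).
$$
The same argument applies to the left of $0$. Thus $M|t|\le1/s$ on $[c,c']$, and $\mu(M|t|>z)\le e^{-z}$ for $z>0$. The latter bound gives $\int(M|t|)^q\, d\mu\le q!\le q^q$, and the claim follows. Since $1\le\min\{q,1/s\}$, taking $L^q(\mu)$-norms in \eqref{eq-point} proves \eqref{eq-prop}.

\vskip .05in
\noindent
{\bf Step 2.} In the general case, suppose that \eqref{eq-prop} fails. Changing the sign of $g$ if necessary, we find $\alpha,\beta>0$ with
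$$
\int g\, d\mu>\alpha,\quad \int w^q\, d\mu>\beta^q,\quad \alpha\beta>2A\min\{q,1/s\}.
$$
Lemma~\ref{lem-loc}, applied to $g-\alpha$ and $w^q-\beta^q$, gives a measure $\nu$ on a line for which the first two inequalities still hold. This contradicts Step~1.
\end{proof}

\begin{theorem}[see {\cite[Theorem 4.4]{Kos25}}]\label{T-conc}
Let $s\in[0,1]$ and $n,d\in\mathbb{N}$. For every $s$-concave measure $\mu$ on $\mathbb{R}^n$, every $f\in\mathcal{P}_d(\mathbb{R}^n)$, and every $\varphi\in\Phi_\varepsilon$,
$$
(\mathbb{D}_\mu f)^{1/2d}\,\Bigl|\int\varphi'(f)\, d\mu\Bigr|\le240\min\{d,1/s\}\,\varepsilon^{1/d}.
$$
\end{theorem}

\begin{proof}
We may assume that $D:=\mathbb{D}_\mu f>0$ and, passing to the affine hull of the support, that $\mu$ is absolutely continuous.

\vskip .05in
\noindent
{\bf Step 1.} By the intermediate value theorem, there is $a\in\mathbb{R}$ such that
$$
\int(a-f)_+^2\, d\mu=\int(f-a)_+^2\, d\mu.
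$$
The sum of these integrals is $\int(f-a)^2\, d\mu\ge D$, so each is at least $D/2$. Hence, for some $b>a$, the functions
$$
w_1:=(f-b)_+^{1/d},\quad w_2:=(a-f)_+^{1/d}
$$
satisfy $\|w_j\|_{L^{2d}(\mu)}\ge(D/3)^{1/2d}$, $j=1,2$. Define
$$
\varphi_1(t):=\frac{1}{b-a}\int_a^b\varphi(\min\{t,r\})\, dr,\quad
\varphi_2(t):=\frac{1}{b-a}\int_a^b\varphi(\max\{t,r\})\, dr.
$$
Then $\varphi_1'=\chi\varphi'$ and $\varphi_2'=(1-\chi)\varphi'$, where $\chi$ equals $1$ on $(-\infty,a]$, equals $0$ on $[b,\infty)$, and is affine on $[a,b]$. In particular, $\varphi_1,\varphi_2\in\Phi_\varepsilon$ and $\varphi'=\varphi_1'+\varphi_2'$.

\vskip .05in
\noindent
{\bf Step 2.} We check that each pair $g=\varphi_j'(f)$, $w=w_j$ satisfies \eqref{eq-seg} with $A=17\varepsilon^{1/d}$. Let $j=1$, and let $J\subset I$ be segments. If $f\ge b$ on $J$, then $g$ vanishes on $J$ and there is nothing to prove. Otherwise $\min_I f<b$, so that
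$$
\max_I w_1\le(\osc_I f)^{1/d},
$$
and \eqref{eq-seg} follows from Lemma~\ref{lem-vdC} applied to the restriction of $f$ to the line containing $I$. The case $j=2$ is symmetric: either $f\le a$ on $J$ and $g$ vanishes there, or $\max_I f>a$ and $\max_I w_2\le(\osc_I f)^{1/d}$.

Proposition~\ref{prop-seg} with $q=2d$ now gives
$$
(D/3)^{1/2d}\,\Bigl|\int\varphi_j'(f)\, d\mu\Bigr|\le34\min\{2d,1/s\}\,\varepsilon^{1/d},\quad j=1,2.
$$
We add these two bounds and note that $2\cdot34\cdot2\cdot\sqrt3<240$.
\end{proof}

\begin{remark}
Applying Theorem~\ref{T-conc} to $\varphi/\|\varphi'\|_\infty$ gives the homogeneous form stated in~\cite{Kos25}, with $\|\varphi\|_\infty^{1/d}\|\varphi'\|_\infty^{1-1/d}$ in place of $\varepsilon^{1/d}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T-main}]
The estimate \eqref{eq-main} is the case $s=1/n$ of Theorem~\ref{T-conc}. The density $\varrho_f$ exists because $\nabla f\ne0$ almost everywhere. Let $h\ne0$, and let $u$ be continuous with $\|u\|_\infty\le1$. The function $\varphi(t):=\frac12\int_{t-h}^{t}u(r)\, dr$ belongs to $\Phi_{|h|}$, and
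$$
\int_{\mathbb{R}}u(t)\bigl(\varrho_f(t)-\varrho_f(t+h)\bigr)\, dt=2\int\varphi'(f)\, d\mu.
$$
Applying Theorem~\ref{T-conc} and taking the supremum over $u$, we obtain \eqref{eq-besov}.
\end{proof}

\begin{remark}
To deduce \eqref{eq-conj} with $C=240$, let $\theta$ be an argument of the complex number $\int_{[0,1]^n}e^{itf}\, dx$, and take $\varphi(r):=t^{-1}\sin(tr-\theta)$ and $\varepsilon=1/|t|$ in \eqref{eq-main}. The integral of $\varphi'(f)$ over the cube is the left-hand side of \eqref{eq-conj}, and the normalization of $f$ implies that its variance is at least $1$.
\end{remark}

\end{document}
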